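\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\sm}{\mathsf m}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Universality of the deflation time for the Toda flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
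Used as an eigenvalue algorithm, the Toda flow is run until the matrix splits into two diagonal blocks up to a tolerance $\eps$. Pfrang, Deift and Menon observed numerically that this deflation time has universal statistics for random initial data, and Deift and Trogdon proved universality for the time at which the first row splits off. We prove it for the deflation time itself. For real or complex subgaussian Wigner matrices of size $N$, including Bernoulli matrices, and for $\eps\le N^{-1-\sigma}$, the deflation time is asymptotic to $\log(N^{-2/3}/\eps)$ divided by the largest gap in the spectrum. Its limit law, and that of the place of splitting, are given by two independent Airy processes. The same holds for the QR algorithm after a shift that makes the matrix positive definite. The main tool is an uncertainty principle for coordinate subspaces and spectral subspaces of arbitrary dimension. It also shows that the flow sorts the whole spectrum at the rate $(\log N)/t$.
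\smallskip

\textbf{Keywords:} Toda flow, QR algorithm, double bracket flow, deflation time, Wigner matrix, universality
\smallskip

\textbf{MSC 2020:} 60B20, 65F15, 37J35
\end{abstract}

\maketitle

\section{Introduction}

This paper has three aims, all concerned with how fast the Toda flow diagonalizes a large matrix.

The first is to determine its stopping time. The Toda flow interpolates the QR algorithm \cite{Sy,DNT} and is a gradient flow of double-bracket form \cite{Bl,Br}. Khesin and Modin \cite{KM} placed it in a family of such flows indexed by an inertia operator, which also contains a matrix version of the incompressible porous medium (IPM) equation. They compared members of this family numerically as eigenvalue algorithms, and pointed to the stopping time of the Toda algorithm as an important question. In practice such an algorithm is run until \emph{some} off-diagonal block, of size $(N-k)\times k$, becomes smaller than $\eps$, and is then restarted on the two diagonal blocks. Pfrang, Deift and Menon \cite{PDM} discovered that for Wigner matrices the normalized histogram of this deflation time does not depend on the law of the entries; see also \cite{DMOT}. Deift and Trogdon \cite{DT} proved universality for the single block $k=1$, with $\eps\le N^{-5/3-\sigma}$, for Wigner and invariant ensembles. They treated other algorithms in the same spirit in \cite{DT2}. To our knowledge the deflation time, which is a minimum over all $k$, has remained open. We show in Theorem~\ref{thm:main} that for $\eps\le N^{-1-\sigma}$ it satisfies
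\[
 T=(1+o(1))\,\frac{\log(N^{-2/3}/\eps)}{\max_k(\lambda_k-\lambda_{k+1})}
\]
in probability, and we identify its universal limit law.

The second aim is to supply the random matrix estimate that this requires. The $k$-th block is governed by $k\times k$ minors of the matrix of eigenvectors, and a degenerate minor could make it small prematurely. Eigenvector universality \cite{KY,TV,BY} describes finitely many entries, whereas here $k$ may be proportional to $N$, and the entries of the matrix may be discrete. We prove that a vector supported on the first $k$ coordinates has a projection of relative size at least $1/N$ onto roughly the top $k+\log^6N$ eigenvectors, and that this projection is never an approximate eigenvector (Theorem~\ref{thm:up}). The closest earlier result is the no-gaps delocalization of Rudelson and Vershynin \cite{RV16}, which concerns one eigenvector at a time. We borrow their reduction of invertibility to the distance between a random vector and a subspace \cite{RV09}. To apply it to a whole spectral subspace we combine it with two devices from numerical analysis: low-rank approximation of the Cauchy kernel \cite{GR} and the selection of rows of maximal volume \cite{GT}.

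The third aim is a convergence rate for the whole matrix. Theorem~\ref{thm:sort} shows that every column of the evolving matrix is within $O(\log N/t)$ of the corresponding column of the sorted diagonal matrix, down to nearly the scale of the eigenvalue spacing. Section~\ref{sec:comments} relates these results to the comparison in \cite{KM} and lists what remains open.

\section{The Toda algorithm and its stopping time}

\subsection{Definition of the flow}

Let $H$ be a Hermitian $N\times N$ matrix with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$ and orthonormal eigenvectors $u_j$. We write $\Pi_I$ for its spectral projection onto $I\subset\RR$, and $E_k$ for the span of the coordinate vectors $e_1,\dots,e_k$. Inner products are linear in the second argument. Fix $f\in C^1(\RR)$ with $\Gamma^{-1}\le f'\le\Gamma$ for some $\Gamma\ge1$.

\begin{definition}
Factor $e^{tf(H)}=Q(t)R(t)$, with $Q$ unitary and $R$ upper triangular with positive diagonal. The \emph{Toda flow} associated with $f$ is $X(t)=Q(t)^*HQ(t)$.
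\end{definition}

Differentiating the factorization gives the double-bracket equation
\begin{equation}\label{eq:db}
 \dot X=[X,\mathcal A^{-1}[D,f(X)]],\qquad D=\operatorname{diag}(1,\dots,N),\qquad (\mathcal AY)_{ij}=|i-j|\,Y_{ij},
\end{equation}
where the inertia operator $\mathcal A$ acts on matrices with zero diagonal.

\begin{example}
$a)$ For $f(\lambda)=\lambda$ this is the Toda algorithm of \cite{DT}. On tridiagonal matrices $\mathcal A$ acts as the identity, and \eqref{eq:db} is the Toda lattice in the form used in \cite{KM}, up to the direction of time.

$b)$ Let $c>2$ and $f(\lambda)=\log(\lambda+c)$ in a neighbourhood of $[-2,2]$ containing the spectrum. Then $X(n)+c$ is the $n$-th iterate of the QR algorithm applied to $H+c$.
\end{example}

\begin{definition}
Let $b_k(t)$ be the operator norm of the lower left $(N-k)\times k$ block of $X(t)$. The \emph{$k$-deflation time} and the \emph{deflation time} are
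\[
 T_k=\inf\{t\ge0\mid b_k(t)\le\eps\},\qquad T=\min_{1\le k<N}T_k .
\]
\end{definition}

The first $k$ columns of $Q(t)$ span $V_k(t)=e^{tf(H)}E_k$. Hence $b_k(t)=\norm{(1-P)HP}$, where $P$ is the orthogonal projection onto $V_k(t)$.

\begin{remark}\label{rem:refl}
We have $V_k(t)^\perp=e^{-tf(H)}E_k^\perp$. So reversing the order of the coordinates and replacing $H$ by $-H$ and $f(\lambda)$ by $-f(-\lambda)$ exchanges $b_k$ with $b_{N-k}$. All the properties of $H$ used below are invariant under this \emph{reflection}.
\end{remark}

\subsection{Wigner matrices}

From now on $H$ is a \emph{Wigner matrix}. This means that the entries of $\sqrt N H$ on and above the diagonal are independent, centred and subgaussian, with laws independent of $N$. The diagonal entries are identically distributed, with arbitrary variance. The entries above the diagonal are identically distributed with variance one, and are either real ($\beta=1$) or have independent, identically distributed real and imaginary parts ($\beta=2$). GOE, GUE and symmetric matrices of random signs are examples.

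``With high probability'' means with probability tending to one as $N\to\infty$. We write $Y\prec Z$ if $\PP(Y>N^\delta Z)\le N^{-L}$ for all $\delta,L>0$ and large $N$, uniformly in the parameters. Let $\sm(z)$ be the Stieltjes transform of the semicircle law on $[-2,2]$, let $\gamma_1>\dots>\gamma_N$ be the quantiles of this law, and put $\hat\jmath=\min(j,N+1-j)$. Recall that $2-\gamma_j\asymp(j/N)^{2/3}$, and that near $z=2$ one has $|\sm(z)+1|\asymp|z-2|^{1/2}$.

\begin{proposition}[\cite{EYY,EKYY}]\label{prop:law}
One has delocalization, $\norm{u_j}_\infty\prec N^{-1/2}$, and rigidity, $|\lambda_j-\gamma_j|\prec N^{-2/3}\hat\jmath^{-1/3}$. Simultaneously for all $z$ with $|\operatorname{Re}z|\le3$ and $N^{-3/4}\le\eta=\operatorname{Im}z\le1$,
\begin{equation}\label{eq:law}
 \big|((H-z)^{-1})_{aa'}-\sm(z)\delta_{aa'}\big|\prec\sqrt{\frac{\operatorname{Im}\sm(z)}{N\eta}}+\frac1{N\eta}.
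\end{equation}
\end{proposition}

Let $\xi_1>\xi_2>\dots$ be the Airy$_\beta$ point process, and let $(\xi'_j)$ be an independent copy. Each vector $(\xi_1,\dots,\xi_n)$ has a density, and $\xi_j\to-\infty$. The next statement is derived from known results in Appendix~A.

\begin{proposition}\label{prop:edge}
$a)$ The sequences $N^{2/3}(\lambda_j-2)$ and $-N^{2/3}(\lambda_{N+1-j}+2)$ converge jointly to $(\xi_j)$ and $(\xi_j')$ in the sense of finite-dimensional distributions.

$b)$ Let $0<\alpha\le1/100$. For every $\delta>0$ there is $K$ such that for large $N$, with probability at least $1-\delta$,
\[
 \lambda_j-\lambda_{j+p}\asymp N^{-2/3}j^{-2/15}\qquad\text{whenever }K\le j\le2N^\alpha,\quad \tfrac12j^{1/5}\le p\le2j^{1/5}.
\]
The implied constants are absolute. The same holds at the lower edge.
\end{proposition}

Part $b)$ and rigidity show that
\begin{equation}\label{eq:gaps}
 \lim_{K\to\infty}\limsup_{N\to\infty}\PP\Big(\max_{K\le k\le N-K}(\lambda_k-\lambda_{k+1})>\delta N^{-2/3}\Big)=0\qquad\text{for all }\delta>0.
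\end{equation}
In particular the gaps $\xi_k-\xi_{k+1}$ tend to zero almost surely. So the largest gaps $\mathcal G_\beta=\max_k(\xi_k-\xi_{k+1})$ and $\mathcal G'_\beta=\max_k(\xi'_k-\xi'_{k+1})$ are attained.

\subsection{Universality of the deflation time}

Put
\[
 g_k=f(\lambda_k)-f(\lambda_{k+1}),\qquad g=\max_kg_k,\qquad \ell=\log(N^{-2/3}/\eps).
\]

\begin{theorem}\label{thm:main}
Let $H$ be a Wigner matrix, let $\sigma>0$, and let $0<\eps=\eps_N\le N^{-1-\sigma}$. Then $gT/\ell\to1$ in probability. With high probability the index that minimizes $T_k$ is unique and equals the index that maximizes $g_k$. Moreover,
\[
 \frac{T}{N^{2/3}\log(N^{-2/3}/\eps)}\ \longrightarrow\ \frac1{\max\big(f'(2)\,\mathcal G_\beta,\ f'(-2)\,\mathcal G'_\beta\big)}
\]
in distribution.
\end{theorem}

Thus the limit depends on the ensemble only through $\beta$. The block that splits off has bounded size, and the law of this size is that of the position of the largest weighted gap of the two Airy processes. The proof is completed in Section~\ref{sec:proof}.

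\begin{remark}
The theorem also holds if $b_k$ is the Frobenius norm, and if time is restricted to the integers as in the QR algorithm. Indeed, our lower bounds hold for the operator norm at all real times, while the upper bound \eqref{eq:upper} holds for the Frobenius norm and decreases in time.
\end{remark}

\section{An uncertainty principle for Wigner matrices}

\subsection{Coordinate subspaces and spectral subspaces}

Set $m=\lceil\log^6N\rceil$. Given a level $s\in\RR$, we write $x^+=\Pi_{[s,\infty)}x$ and $x^-=x-x^+$.

\begin{theorem}\label{thm:up}
With high probability the following holds for all $1\le k\le N-m$, all $s\le\lambda_{k+m}-N^{-2}$, all $x\in E_k$ and all $\theta\in\RR$:
\begin{equation}\label{eq:up}
 \norm{x^+}\ge\frac{\norm x}N,\qquad \norm{(H-\theta)x^+}\ge\frac{\norm{x^+}}N .
\end{equation}
\end{theorem}

Some excess of eigenvalues over $k$ is necessary, because $E_k$ contains a nonzero vector orthogonal to $u_1,\dots,u_{k-1}$.

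The proof uses one consequence of the Hanson--Wright inequality \cite{RV13}. Let $Y$ be a vector formed of independent off-diagonal entries of $H$, and let $P$ be a deterministic orthogonal projection onto a complex subspace of dimension $d$. Then
\begin{equation}\label{eq:hw}
 \PP\Big(\norm{PY}\le\tfrac12\sqrt{d/N}\Big)\le2e^{-cd},
\end{equation}
where $c>0$ depends only on the law of the entries. Indeed, $N\norm{PY}^2$ is a quadratic form in independent subgaussian real variables, with mean $d$, operator norm at most $1$, and squared Frobenius norm at most $2d$.

\begin{proof}[Proof of Theorem~\ref{thm:up}]
With high probability $\norm H\le3$. On this event we may assume $\norm x=1$ and $s\ge-4$. Choose $s_0\in N^{-3}\ZZ\cap[s,s+N^{-3}]$ and put
\[
 I=[s_0+N^{-3},3],\qquad \Theta=\{N^{-2}(j+\ii)\mid j\in\ZZ,\ |j|\le5N^2\}.
\]
For $\theta\in\Theta$ and $z\in I$ define
\[
 \varphi(z)=(H-z)^{-1}x^-,\qquad \Phi(z)=(z-\theta)\varphi(z)-x^+,\qquad \rho=\min_{z\in I}\norm{\Phi(z)},
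\]
where the inverse is taken on the range of $\Pi_{(-\infty,s)}$. The two terms of $\Phi$ are orthogonal, and $\norm{\varphi(z)}\ge\norm{x^-}/6$. Hence $\rho\ge\norm{x^+}$ and $\rho\ge N^{-2}/6$. For $\theta=5+\ii N^{-2}$ we have $\rho\ge1/3$. We shall prove that with high probability, for all $k,s,x$ and all $\theta\in\Theta$,
\begin{equation}\label{eq:claim}
 \norm{(H-\theta)x^+}\ge\frac{\log N}N\,\rho .
\end{equation}
Taking $\theta=5+\ii N^{-2}$ then gives the first inequality in \eqref{eq:up}. The second is trivial for $|\theta|\ge4$, and otherwise follows by moving $\theta$ to a point of $\Theta$ at distance at most $2N^{-2}$.

\smallskip
\emph{Step 1: a few coordinates control $\Phi$.} Cover $I$ by the $O(\log N)$ intervals
\[
 I_i=[s_0+2^iN^{-3},\,s_0+2^{i+1}N^{-3}),\qquad i\ge0,
\]
that meet it. Let $z_i$ be the centre of $I_i$ and $h_i$ its half-length. The spectral support of $x^-$ is at distance at least $3h_i$ from $z_i$. So on $I_i$, with $\zeta=(z-z_i)/h_i\in[-1,1]$,
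\[
 \varphi(z)=\sum_{n\ge0}\zeta^n\,h_i^n(H-z_i)^{-n-1}x^-,
\]
and the $n$-th coefficient has norm at most $3^{-n}N^3$. Truncate these series at degree $d=\lceil20\log N\rceil$, and let $\tilde\Phi$ be the resulting approximation of $\Phi$. Then $\norm{\Phi-\tilde\Phi}\le N^{-17}$ on $I$. The values of $\tilde\Phi$ lie in the span $\mathcal U$ of $x^+$ and the retained coefficients, and $\dim\mathcal U\le r:=C_0\log^2N$ for an absolute constant $C_0$.

Write a basis of $\mathcal U$ as the columns of a matrix, and let $A\subset\{1,\dots,N\}$ be a set of $\dim\mathcal U$ rows for which the modulus of the determinant is maximal. By Cramer's rule, each coordinate of $u\in\mathcal U$ is a combination of the coordinates in $A$ with coefficients of modulus at most one. Hence the restriction $u_A$ satisfies $\norm{u_A}\ge\norm u/\sqrt{rN}$.

Let $\mathcal N(s_0,A)$ be the set of functions $\Psi\colon I\to\CC^A$ that on each $I_i$ are polynomials in $\zeta$ of degree at most $d+1$, whose coefficients have entries in $N^{-10}(\ZZ+\ii\ZZ)$ of modulus at most $N^5$. Rounding the coefficients of $\tilde\Phi_A$ gives $\Psi\in\mathcal N(s_0,A)$ with
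\begin{equation}\label{eq:net}
 \norm{\Phi(z)_A-\Psi(z)}\le N^{-9},\qquad \norm{\Psi(z)}\ge\frac{\rho}{2\sqrt{rN}}\qquad(z\in I).
\end{equation}
For the second bound we used $\rho\ge N^{-2}/6$. A function in $\mathcal N(s_0,A)$ is specified by $O(\log^4N)$ numbers. So the total number of possible tuples $(k,s_0,\theta,A,\Psi)$ with $|A|\le r$ is at most $\exp(C\log^5N)$.

\smallskip
\emph{Step 2: an identity.} Let $H'$ be the matrix obtained by deleting the rows and columns in $A$, and let $B$ be the block of $H$ with rows outside $A$ and columns in $A$. Let $\mu_1\ge\mu_2\ge\dots$ be the eigenvalues of $H'$, with orthonormal eigenvectors $v_l$ chosen as functions of $H'$. A prime on a vector denotes its restriction to the complement of $A$. For every $\psi\in\CC^N$ and $z\in\CC$,
\begin{equation}\label{eq:block}
 \pair{v_l,((H-z)\psi)'}=(\mu_l-z)\pair{v_l,\psi'}+\pair{v_l,B\psi_A}.
\end{equation}
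Put $n=k+\lceil m/2\rceil$. For $l\le n$, interlacing gives $\mu_l\ge\lambda_{l+|A|}\ge\lambda_{k+m}$, so $\mu_l\in I$. With $\psi=\varphi(\mu_l)$ and $z=\mu_l$, equation \eqref{eq:block} reads $\pair{v_l,(x^-)'}=\pair{v_l,B\varphi(\mu_l)_A}$. Multiply this by $\mu_l-\theta$ and combine it with \eqref{eq:block} for $\psi=x^+$ and $z=\theta$. The result is
\begin{equation}\label{eq:identity}
 (\mu_l-\theta)\pair{v_l,x'}=\pair{v_l,((H-\theta)x^+)'}+\pair{v_l,B\Phi(\mu_l)_A},\qquad l\le n .
\end{equation}
As $x$ ranges over $E_k$, the vector of left-hand sides ranges over a subspace $W\subset\CC^n$ of dimension at most $k$, which depends only on $H'$, $A$, $k$ and $\theta$. Define
\[
 \mathcal L_\Psi B=\big(\pair{v_l,B\Psi(\mu_l)}\big)_{l\le n}.
\]
By \eqref{eq:identity}, \eqref{eq:net} and $\norm B\le3$,
\begin{equation}\label{eq:dist}
 \dist(\mathcal L_\Psi B,W)\le\norm{(H-\theta)x^+}+N^{-8}.
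\end{equation}

\smallskip
\emph{Step 3: the distance is large.} Fix a deterministic tuple $(k,s_0,\theta,A,\Psi)$, and condition on a value of $H'$ for which $\mu_1,\dots,\mu_n\in I$. The entries of $B$ are independent of each other and of $H'$. The linear map $\mathcal L_\Psi$ has orthogonal rows of norms $\norm{\Psi(\mu_l)}$. Let $\gamma$ be the least of these norms, and let $P$ be the projection onto $W^\perp$, which has rank at least $m/2$. Then $P\mathcal L_\Psi\mathcal L_\Psi^*P\ge\gamma^2P$. So $\norm{P\mathcal L_\Psi B}\ge\gamma\norm{P_1B}$ for an orthogonal projection $P_1$ of rank at least $m/2$ that does not depend on $B$. By \eqref{eq:hw},
\begin{equation}\label{eq:far}
 \dist(\mathcal L_\Psi B,W)\ge\tfrac13\sqrt{m/N}\,\min_{l\le n}\norm{\Psi(\mu_l)}
\end{equation}
except with probability $2e^{-cm/2}$. Since $m\gg\log^5N$, with high probability \eqref{eq:far} holds for all tuples with $\mu_1,\dots,\mu_n\in I$ at once. In particular it holds for the tuple constructed in Step 1. Together with \eqref{eq:net} and \eqref{eq:dist} this gives
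\[
 \norm{(H-\theta)x^+}\ge\frac{\sqrt{m/r}}{6N}\,\rho-N^{-8}.
\]
As $\sqrt{m/r}\asymp\log^2N$ and $\rho\ge N^{-2}/6$, this proves \eqref{eq:claim}.
\end{proof}

\subsection{A lower bound for every block}

The link with the flow is that a small block produces an approximate eigenvector inside $V_k(t)$.

\begin{lemma}\label{lem:ritz}
Let $t\ge0$ and $b=b_k(t)$. There are $\theta\le\lambda_k$ and $x\in E_k$ such that
\begin{equation}\label{eq:ritz}
 \sum_j(\lambda_j-\theta)^2e^{2t(f(\lambda_j)-f(\theta))}|\pair{u_j,x}|^2\le b^2,
\end{equation}
and such that for every $s\le\theta-2b$,
\begin{equation}\label{eq:ritz2}
 \norm{x^+}\ge\tfrac12e^{-2\Gamma tb},\qquad \norm{(H-\theta)x^+}\le b\,e^{\Gamma t(\theta-s)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta$ be the least eigenvalue of the compression of $H$ to $V_k(t)$, with unit eigenvector $y\in V_k(t)$. Then $\theta\le\lambda_k$ by interlacing, and $\norm{(H-\theta)y}\le b$. The vector $x=e^{-t(f(H)-f(\theta))}y$ lies in $E_k$ and satisfies \eqref{eq:ritz}, which implies the second bound in \eqref{eq:ritz2}. The first holds because $\norm{\Pi_{[\theta-2b,\theta+2b]}y}^2\ge3/4$ by Chebyshev's inequality.
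\end{proof}

\begin{corollary}\label{cor:lower}
On the event of Theorem~\ref{thm:up}, for all $t\ge0$ and $k\le N-m$,
\begin{equation}\label{eq:lower}
 b_k(t)\ge\frac1{2N}\exp\Big(-\Gamma t\big((\theta-\lambda_{k+m})_++2/N\big)\Big),
\end{equation}
where $\theta\le\lambda_k$ is given by Lemma~\ref{lem:ritz}.
\end{corollary}

\begin{proof}
We may assume $2b_k(t)\le1/N$. Take $s=\min(\theta,\lambda_{k+m})-1/N$ and compare \eqref{eq:ritz2} with the second inequality in \eqref{eq:up}.
\end{proof}

\subsection{The rate of sorting}

The first inequality in \eqref{eq:up} gives an estimate in the opposite direction.

\begin{theorem}\label{thm:sort}
Let $\delta>0$. With high probability, for all $t>0$ and all $k$,
\[
 \norm{(X(t)-\lambda_k)e_k}\le\frac{2\Gamma\log N}t+N^{-2/3+\delta}\,\hat k^{-1/3}.
\]
\end{theorem}

\begin{proof}
Let $q=Q(t)e_k$, so that the left side is $\norm{(H-\lambda_k)q}$. Put $d=2\Gamma(\log N)/t$. Since $q\in V_k(t)$, we can write $q=e^{tf(H)}x$ with $x\in E_k$. Suppose $k\le N-m$ and take $s=\lambda_{k+m}-N^{-2}$. Then $1=\norm q\ge e^{tf(s)}\norm x/N$ by \eqref{eq:up}, and therefore
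\[
 \norm{\Pi_{(-\infty,s-d]}q}\le e^{tf(s-d)}\norm x\le Ne^{-td/\Gamma}=1/N .
\]
Also $q\in V_{k-1}(t)^\perp$. By reflection, for $k>m$ the part of $q$ above the level $\lambda_{k-m}+N^{-2}+d$ has norm at most $1/N$. Interpret $\lambda_j$ as $\lambda_1$ for $j<1$ and as $\lambda_N$ for $j>N$. Both statements are then trivial for the remaining $k$. Hence
\[
 \norm{(H-\lambda_k)q}\le\lambda_{k-m}-\lambda_{k+m}+d+13/N,
\]
and rigidity completes the proof.
\end{proof}

\section{Deflation near the ends of the matrix}

Corollary~\ref{cor:lower} is effective when $\lambda_k-\lambda_{k+m}\ll N^{-2/3}$, which fails for small $k$. For these we use the structure of the eigenvectors at the spectral edge. Let $0<\alpha\le1/100$ and
\[
 n_0=N^\alpha,\qquad w=N^{-2/3-\alpha}.
\]
In exponents, $C$ denotes an absolute constant that may change from line to line. We take $\alpha$ so small that every product $C\alpha$ below is less than $1/10$. By rigidity, with high probability the eigenvalues $\lambda_l$ with $l\le2n_0$ lie within $\frac12N^{-2/3+\alpha}$ of $2$, and at most $N^{2\alpha}$ eigenvalues exceed $2-N^{-2/3+\alpha}$.

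\subsection{Eigenvectors at the edge}

Let $A$ be either $\{a\}$ with $a\le n_0$, or $\{1,\dots,k\}$ with $k\le n_0$. Define $H'$, $\mu_l$, $v_l$ as in Step 2 above, and extend $v_l$ by zero on $A$. The vector $\chi_l=(H-\mu_l)v_l$ is supported on $A$, where $\chi_l(a)=\sum_{i\notin A}H_{ai}v_l(i)$. Put
\[
 \tilde v_l=\Pi_{[\mu_l-w,\mu_l+w]}v_l .
\]

\begin{lemma}\label{lem:quasi}
With high probability, for all such $A$, all $l\le2n_0$ and all $a'\le n_0$,
\begin{gather}
 0\le\lambda_l-\mu_l\le N^{-1+C\alpha},\qquad \norm{v_l-\tilde v_l}\le N^{-1/3+C\alpha},\label{eq:q1}\\
 |\tilde v_l(a')-v_l(a')-\chi_l(a')|\le N^{-5/6+C\alpha}.\label{eq:q2}
\end{gather}
\end{lemma}

\begin{proof}
Interlacing gives $\mu_l\le\lambda_l$. By delocalization, every $u$ in the span of $u_1,\dots,u_l$ satisfies $\norm{u_A}^2\le\kappa\norm u^2$ with $\kappa=N^{-1+C\alpha}$. This span is invariant under $H$. So for a unit vector $u$ in it, with $u'=u-u_A$,
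\[
 \pair{u',(H-\lambda_l)u'}=\pair{u,(H-\lambda_l)u}-2\operatorname{Re}\pair{(H-\lambda_l)u,u_A}+\pair{u_A,(H-\lambda_l)u_A}\ge-18\kappa .
\]
The min-max principle gives $\mu_l\ge\lambda_l-36\kappa$.

Since $v_l$ is independent of the rows in $A$, we have $|\chi_l(a)|\prec N^{-1/2}$. Next,
\[
 v_l-\tilde v_l=\mathcal R\chi_l,\qquad \mathcal R=\sum_{|\lambda_j-\mu_l|>w}\frac{u_ju_j^*}{\lambda_j-\mu_l}.
\]
For $j>N^{2\alpha}$ rigidity gives $|\lambda_j-\mu_l|\ge c(j/N)^{2/3}$. Hence
\[
 \Sigma:=\sum_j\max(|\lambda_j-\mu_l|,w)^{-2}\le N^{4/3+C\alpha}.
\]
Delocalization gives $|\pair{u_j,\chi_l}|\le N^{-1+C\alpha}$. So $\norm{\mathcal R\chi_l}^2\le N^{-2+C\alpha}\Sigma$, which proves \eqref{eq:q1}.

For real $y$ one has
\[
 \big|y^{-1}\mathbf 1_{|y|>w}-(y-\ii w)^{-1}\big|\le w\max(|y|,w)^{-2}.
\]
So the entries of $\mathcal R$ and of $(H-\mu_l-\ii w)^{-1}$ differ by at most $N^{-1+\alpha}w\Sigma\le N^{-1/3+C\alpha}$. By \eqref{eq:law}, $\mathcal R_{a'a}=-\delta_{a'a}+O(N^{-1/3+C\alpha})$. Applying this to $\chi_l$ gives \eqref{eq:q2}.
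\end{proof}

\subsection{No deflation away from the ends}

Let $\eps\le N^{-1-\sigma}$, fix $M>0$, and put $t_*=MN^{2/3}\ell$. We have $\ell\ge(\frac13+\sigma)\log N$, and therefore $N\eps\le e^{-c_\sigma\ell}$ with $c_\sigma=3\sigma/(1+3\sigma)$. Consequently, for large $N$,
\begin{equation}\label{eq:contra}
 \frac1{2N}e^{-\Gamma td}>\eps\qquad\text{if}\quad t\le t_*\quad\text{and}\quad d\le\frac{c_\sigma}{2\Gamma M}N^{-2/3}.
\end{equation}
Suppose that $b_k(t)\le\eps$ for some $t\le t_*$ and $k\le N/2$. By \eqref{eq:lower} and \eqref{eq:contra}, on the event of Theorem~\ref{thm:up} the number $\theta$ of Lemma~\ref{lem:ritz} satisfies
\begin{equation}\label{eq:theta}
 \lambda_{k+m}<\theta\le\lambda_k .
\end{equation}

\begin{proposition}\label{prop:middle}
For all $M,\delta>0$ there is $K$ such that for large $N$, with probability at least $1-\delta$, one has $T_k>t_*$ for all $K\le k\le N-K$.
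\end{proposition}

\begin{proof}
By reflection it suffices to consider $k\le N/2$. For $n_0\le k\le N/2$, rigidity gives $\lambda_k-\lambda_{k+m}\le N^{-2/3-\alpha/4}$, and the claim follows from \eqref{eq:lower} and \eqref{eq:contra}.

Now let $K\le k\le n_0$, and put $p=\lceil k^{1/5}\rceil$ and $n=k+3p$. We impose two conditions on $H$. First, by Proposition~\ref{prop:edge}$b)$, with probability close to one for large $K$,
\begin{equation}\label{eq:blocks}
 6w\le\lambda_{k+ip}-\lambda_{k+(i+1)p}\le CK^{-2/15}N^{-2/3},\qquad i=-1,0,1,2,
\end{equation}
for all these $k$. Second, let $a\le k$, and let $J$ be the set $\{1,\dots,n\}$ with an interval of at most $2p$ indices removed. For $A=\{a\}$ the subspace
\[
 W=\{(\pair{v_l,x})_{l\in J}\mid x\in E_k\}\subset\CC^J
\]
depends only on $H'$ and has codimension at least $p$. The numbers $\overline{\chi_l(a)}$ are the coefficients of the $a$-th column of $H$ along the orthonormal vectors $v_l$. So \eqref{eq:hw} gives
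\begin{equation}\label{eq:far2}
 \dist\big((\overline{\chi_l(a)})_{l\in J},W\big)\ge\tfrac12N^{-1/2}
\end{equation}
except with probability $2e^{-cp}$. For each $k$ there are $O(k^3)$ pairs $(a,J)$, and $\sum_{k\ge K}k^3\exp(-ck^{1/5})\to0$ as $K\to\infty$. Thus with probability close to one, \eqref{eq:far2} holds for all $k,a,J$.

Assume these conditions, and suppose $b=b_k(t)\le\eps$ for some $t\le t_*$. Take $\theta$ and $x$ from Lemma~\ref{lem:ritz}, choose $a\le k$ with $|x(a)|\ge\norm x/\sqrt k$, and put $A=\{a\}$. Let
\[
 s=\min(\theta,\lambda_n)-2w,\qquad J=\{l\le n\mid |\mu_l-\theta|\ge2w\}.
\]
The omitted indices form an interval, and they satisfy $|\lambda_l-\theta|<3w$ by \eqref{eq:q1}. Since $\theta\le\lambda_k$, the lower bound in \eqref{eq:blocks} shows that they all exceed $k-p$ and number fewer than $2p$. So \eqref{eq:far2} applies to $J$.

For $l\in J$ the interval $[\mu_l-w,\mu_l+w]$ lies above $s$ and at distance at least $w$ from $\theta$. Hence $|\pair{\tilde v_l,x}|\le\norm{(H-\theta)x^+}/w$. On the other hand, by \eqref{eq:q2},
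\[
 \pair{\tilde v_l,x}=\pair{v_l,x}+\overline{\chi_l(a)}\,x(a)+O(N^{-5/6+C\alpha}\norm x).
\]
Comparing with \eqref{eq:far2}, we find
\[
 \frac{\norm x}{2\sqrt{kN}}\le\sqrt n\,\Big(\frac{\norm{(H-\theta)x^+}}w+N^{-5/6+C\alpha}\norm x\Big).
\]
Therefore $\norm{(H-\theta)x^+}\ge N^{-7/6-C\alpha}\norm x$. By \eqref{eq:theta}, at most $N^{2\alpha}$ eigenvalues lie above $s$, so delocalization gives $\norm{x^+}\le N^{-1/2+C\alpha}\norm x$. It follows that
\[
 \norm{(H-\theta)x^+}\ge N^{-2/3-C\alpha}\norm{x^+}\ge\norm{x^+}/N .
\]
By \eqref{eq:ritz2} we obtain $b\ge(2N)^{-1}e^{-\Gamma td}$ with
\[
 d=\theta-s+2b\le\lambda_k-\lambda_n+4w\le CK^{-2/15}N^{-2/3}+4w .
\]
For large $K$ this contradicts \eqref{eq:contra}.
\end{proof}

\subsection{Blocks of fixed size}

For $k=1$ and $\eps\le N^{-5/3-\sigma}$, the following is the result of Deift and Trogdon \cite{DT}.

\begin{proposition}\label{prop:fixed}
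For each fixed $k$, both $g_kT_k/\ell$ and $g_{N-k}T_{N-k}/\ell$ tend to $1$ in probability.
\end{proposition}

\begin{proof}
By reflection it suffices to treat $T_k$. Fix a small $\delta>0$. By Proposition~\ref{prop:edge}$a)$, the variable $N^{2/3}g_k$ and its inverse are tight. Also, with high probability the first $k+2$ eigenvalues are separated by at least $\max(4w,N^{-2/3-\delta})$.

Apply Lemma~\ref{lem:quasi} with $A=\{1,\dots,k\}$. For $l\le k+1$ the only eigenvalue of $H$ within $w$ of $\mu_l$ is $\lambda_l$. So $\tilde v_l=c_lu_l$ with $|c_l|\to1$, and
\[
 c_lu_l(a)=\chi_l(a)+o(N^{-1/2}),\qquad a\le k .
\]
The vectors $v_l$ are orthonormal, and are delocalized because $H'$ is a rescaled Wigner matrix. By the Lindeberg central limit theorem, applied conditionally on $H'$, the array $\sqrt N\chi_l(a)$ converges to an array of independent standard real or complex Gaussians. Hence, with high probability,
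\begin{equation}\label{eq:minor}
 \sum_{j\in J}|\pair{u_j,x}|^2\ge N^{-1-\delta}\norm x^2\quad\text{for all }x\in E_k\text{ and }J\subset\{1,\dots,k+1\},\ |J|=k .
\end{equation}

\emph{Upper bound.} Use the eigenbasis of $H$ as coordinates, and split it into the first $k$ vectors and the rest, so that $H=\Lambda_1\oplus\Lambda_2$. By \eqref{eq:minor} and delocalization, $E_k$ is the graph of a matrix $Z=(Z_{ji})_{i\le k<j}$ with $|Z_{ji}|\le N^\delta$. Then $V_k(t)$ is the graph of $Z(t)=e^{tf(\Lambda_2)}Ze^{-tf(\Lambda_1)}$. The vector $H(\zeta,Z(t)\zeta)$ differs from an element of $V_k(t)$ by $(0,(\Lambda_2Z(t)-Z(t)\Lambda_1)\zeta)$. So the squared Frobenius norm of the $k$-th block is at most
\[
 N^{2\delta}\sum_{i\le k<j}(\lambda_i-\lambda_j)^2e^{-2t(f(\lambda_i)-f(\lambda_j))}.
\]
At $t_0=N^{2/3}$ the sum is at most a constant times $t_0^{-2}\sum_{i\le k<j}e^{-t_0(\lambda_i-\lambda_j)/\Gamma}$, and hence at most $N^{-4/3+\delta}$ by rigidity. Each term decays at least at the rate $2g_k$. Thus
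\begin{equation}\label{eq:upper}
 b_k(t)\le N^{-2/3+2\delta}e^{-(t-t_0)g_k},\qquad t\ge t_0 .
\end{equation}
Since $\log N\le3\ell$, this gives $g_kT_k\le(1+6\delta)\ell+t_0g_k$. The last term is tight.

\emph{Lower bound.} By the upper bound, $T_k\le t_*$ with probability as close to one as we wish if $M$ is large. Let $t=T_k\le t_*$, and take $\theta,x$ from Lemma~\ref{lem:ritz}. At least $k$ of the indices $j\le k+1$ satisfy $|\lambda_j-\theta|\ge\frac12N^{-2/3-\delta}$. For these indices $f(\theta)-f(\lambda_j)\le g_k$. So \eqref{eq:ritz} and \eqref{eq:minor} give
\[
 \norm x\le N^{7/6+2\delta}\,\eps\,e^{tg_k}.
\]
Take $s=\theta-2\eps$. Since $t_*\eps\to0$, \eqref{eq:ritz2} gives $\norm{x^+}\ge1/4$. By \eqref{eq:theta} and rigidity at most $N^\delta$ eigenvalues lie above $s$, so $\norm{x^+}\le N^{-1/2+\delta}\norm x$ by delocalization. Altogether,
\[
 \tfrac14\le N^{2/3+3\delta}\eps\,e^{tg_k}=N^{3\delta}e^{tg_k-\ell}.
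\]
Hence $g_kT_k\ge(1-10\delta)\ell$ for large $N$. As $\delta$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta>0$. By Proposition~\ref{prop:fixed} we can choose $M$ so that $T_1\le t_*$ with probability at least $1-\delta$ for large $N$. By Proposition~\ref{prop:middle} and \eqref{eq:gaps} we can then choose $K$ so that, with probability at least $1-3\delta$, all $K\le k\le N-K$ satisfy $T_k>T_1$ and $g_k<g_1$. On this event the minimum of $T_k$ and the maximum of $g_k$ are both attained only among the finitely many indices with $\min(k,N-k)<K$.

For these indices $g_kT_k/\ell\to1$ by Proposition~\ref{prop:fixed}. By Proposition~\ref{prop:edge}$a)$, the variables $N^{2/3}g_k$ and $N^{2/3}g_{N-k}$, $k<K$, converge jointly to $f'(2)(\xi_k-\xi_{k+1})$ and $f'(-2)(\xi'_k-\xi'_{k+1})$. These limits are almost surely positive and distinct. Letting $\delta\to0$ and $K\to\infty$ proves all three assertions.
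\end{proof}

\section{Comments on the diagonalization algorithms}\label{sec:comments}

\subsection{Sorting and deflation}

Theorems~\ref{thm:main} and~\ref{thm:sort} describe two stages of the algorithm. In the first, all diagonal entries approach the sorted eigenvalues with an error $O(\log N/t)$, until this error nearly reaches the local spacing. The gaps play no role here. In the second stage a block splits off at the largest gap, which lies near one of the two edges. For $f(\lambda)=\lambda$ the two edges are equally likely. So the deflation time is shorter than the time $T_1$ of \cite{DT} with limiting probability at least $1/2$, and the two limit laws differ.

\subsection{Open questions}

We do not treat tolerances between $N^{-1}$ and $N^{-2/3}$. The restriction comes from the factor $1/N$ in \eqref{eq:up}, and we expect Theorem~\ref{thm:main} to hold for all $\eps\le N^{-2/3-\sigma}$. The time needed to make \emph{every} block smaller than $\eps$ should be governed by the smallest gap. Its analysis would require a version of Theorem~\ref{thm:up} without the excess $m$.

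The IPM algorithm of \cite{KM} arises from \eqref{eq:db}, up to sign and normalization, when $\mathcal A$ is replaced by a matrix Laplacian. Theorem~\ref{thm:up} is a statement about the initial matrix alone. However, the passage from it to the dynamics uses the formula $V_k(t)=e^{tf(H)}E_k$, for which we know no IPM analogue. Our results thus fix the Toda side of the comparison proposed in \cite{KM}, for full Wigner matrices. Whether another inertia operator does better remains open.

\section{Appendix A: Eigenvalues at the edge}

Here we derive Proposition~\ref{prop:edge}. The results we quote assume particular laws for the diagonal entries, so we first show that the diagonal is irrelevant.

\begin{lemma}\label{lem:diag}
Write $H=H_0+H_{\rm d}$, where $H_{\rm d}$ is the diagonal part. With high probability, for all $j$,
\[
 |\lambda_j(H)-\lambda_j(H_0)|\le N^{-1/20}\big(|2-\lambda_j(H_0)|+N^{-2/3}\big).
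\]
The same holds with $2$ replaced by $-2$.
\end{lemma}

\begin{proof}
Put $S=|2-H_0|+N^{-2/3}$ and $Y=S^{-1/2}H_{\rm d}S^{-1/2}$. Let $P$ be the spectral projection of $H_0$ onto $\{|2-\lambda|\le N^{-1/4}\}$. Then $\norm{(1-P)Y(1-P)}\le N^{1/4}\norm{H_{\rm d}}\prec N^{-1/4}$. Delocalization and rigidity for $H_0$ give $(S^{-1})_{aa}\prec1$ and $(PS^{-1})_{aa}\prec N^{-1/8}$. Averaging over $H_{\rm d}$ alone, we get for the Frobenius norm
\[
 \mathbb E\norm{PY}_F^2=\mathbb E\tr(PS^{-1}H_{\rm d}S^{-1}H_{\rm d})\le\frac CN\sum_a(PS^{-1})_{aa}(S^{-1})_{aa}\prec N^{-1/8}.
\]
So with high probability $\norm Y\le N^{-1/20}$, that is, $H_0-N^{-1/20}S\le H\le H_0+N^{-1/20}S$. Both bounds are increasing functions of $H_0$, and the min-max principle finishes the proof.
\end{proof}

For $j\le3N^\alpha$ the error in Lemma~\ref{lem:diag} is at most $N^{-2/3-1/25}$, which is negligible in both parts of Proposition~\ref{prop:edge}. So we may choose the law of the diagonal as we please.

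\begin{proof}[Proof of Proposition~\ref{prop:edge}]
$a)$ Take the diagonal variance to be $2/\beta$. By \cite[Theorem 1.6]{KY}, the joint law of finitely many rescaled eigenvalues at the two edges is then asymptotically the same as for GOE or GUE.

For these ensembles use the tridiagonal model of \cite{DE}. Its convergence to the Airy$_\beta$ process \cite[Sections 5 and 6]{RRV} is deduced pathwise from the convergence of the summed noise to a Brownian motion. The noise has the form $B_1+B_2$, where $B_1$ comes from the diagonal and $B_2$ from twice the off-diagonal entries. These are independent and have the same variance. The negative of the matrix is conjugate to the matrix with the sign of the diagonal reversed, so the lower edge is driven by $-B_1+B_2$. This Brownian motion is independent of $B_1+B_2$.

$b)$ Let $\sm_N(z)=N^{-1}\tr(H-z)^{-1}$. We use the local law without logarithmic loss, proved in \cite[Theorem 1]{CMS} for $\beta=2$ and in \cite[Theorem 1.1]{GNTT} for $\beta=1$. For a suitable law of the diagonal it gives
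\begin{equation}\label{eq:opt}
 \PP\Big(|\sm_N(\nu+\ii\eta)-\sm(\nu+\ii\eta)|\ge\frac y{N\eta}\Big)\le Cy^{-8},\qquad |\nu|\le2,\quad N^{-3/4}\le\eta\le1,\quad y>0 .
\end{equation}
For a depth $\kappa\in[K_0,N^\alpha]$, with $K_0$ large, put $\nu=2-\kappa N^{-2/3}$ and $\eta=\kappa^{-1/4}N^{-2/3}$. Define
\[
 h(\tau)=N\tau\operatorname{Im}\sm_N(\nu+\ii\tau)=\sum_j\frac{\tau^2}{(\lambda_j-\nu)^2+\tau^2}.
\]
For $\tau=\eta$ and $\tau=2\eta$, the value $\operatorname{Im}\sm(\nu+\ii\tau)$ is within a factor close to one of $\sqrt{2-\nu}$. So by \eqref{eq:opt}, except with probability $C\kappa^{-2}$,
\[
 |h(\eta)-\kappa^{1/4}|\le\kappa^{1/4}/100,\qquad |h(2\eta)-2\kappa^{1/4}|\le\kappa^{1/4}/100 .
\]
The function $(1+y^2)^{-1}-\frac32(4+y^2)^{-1}$ is at most $1$, and is negative for $|y|\ge3$. Therefore the number of eigenvalues within $3\eta$ of $\nu$ is at least $h(\eta)-\frac38h(2\eta)\ge\kappa^{1/4}/5$. It is also at most $10h(\eta)\le11\kappa^{1/4}$.

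Apply this on the grid $\kappa_0=K_0$, $\kappa_{i+1}=\kappa_i+\kappa_i^{-1/4}$. The total probability of failure is $O(K_0^{-3/4})$. Outside this event, every interval of depths $[\kappa,\kappa+L]\subset[K_0,N^\alpha]$ with $20\kappa^{-1/4}\le L\le\kappa$ contains $\asymp L\kappa^{1/2}$ eigenvalues. By part $a)$, the number of eigenvalues above the depth $K_0$ is tight. So if $K$ is large enough, then with probability at least $1-\delta$ the eigenvalue $\lambda_j$ has depth $\kappa\asymp j^{2/3}$ for all $K\le j\le3N^\alpha$. Since $j^{1/6}\ll p\ll j$, the depths of $\lambda_j$ and $\lambda_{j+p}$ differ by $\asymp p\,\kappa^{-1/2}\asymp j^{-2/15}$. The lower edge is treated in the same way.
\end{proof}

\end{document}
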